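\documentclass[conference]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\event}{\mathcal{E}}
\newcommand{\correct}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Pigeonhole Proof of the\\ Database Alignment Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cullina, Mittal, and Kiyavash that exact alignment of two correlated databases on $n$ users has its threshold at cycle mutual information $2\log n$.
The large deviations analysis in their converse is replaced by a pigeonhole argument, and the whole proof rests on two elementary lemmas.
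The resulting converse is also stronger.
It holds for every joint distribution of the entries, with no product structure, and it comes within $\mathcal{O}(\log\log n)$ of the achievability bound.
\end{abstract}

\section{The database alignment problem}
Two databases describe the same $n$ people.
Each has one entry per person, and the two entries belonging to a person are correlated.
The names have been deleted and the entries shuffled.
How much correlation does an observer need in order to pair up all of the entries correctly?

Linkage attacks such as that of Narayanan and Shmatikov \cite{ns} make this a practical question.
Cullina, Mittal, and Kiyavash \cite{cmk} answered it in terms of a quantity that they named cycle mutual information.
Their achievability bound applies to any distribution on finite alphabets.
Their converse applies when each pair of entries consists of i.i.d.\ components with a fixed distribution.
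We prove both bounds from first principles, by an argument in which the components play no role.

\subsection{Notation}
Write $[n]=\{1,\dots,n\}$, with $n\geq 2$.
For $k \geq 2$, a \emph{$k$-cycle} is a permutation of $[n]$ that moves $k$ points cyclically and fixes the others.
There are at most $n^k$ of these.
A transposition is a $2$-cycle.
The indicator of an event $\event$ is $\one(\event)$.
Logarithms are natural unless a base is shown.

\subsection{Generative model}
We use the model of \cite{cmk}, with both sets of user identifiers equal to $[n]$.
Let $p$ be a probability distribution on a product $\mcX_a\times\mcX_b$ of finite alphabets.
The matching $M$ is a uniformly random permutation of $[n]$.
The pair of databases $F=(F_a,F_b)\in\mcX_a^n\times\mcX_b^n$ satisfies
\[
  \Pr[F=(x,y)\mid M=m]=r(x,y;m):=\prod_{i\in[n]}p(x_i,y_{m(i)}).
\]
An estimator $\hat M$ is computed from $F$, possibly with the help of independent randomness.
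The alphabets and $p$ are known and may vary arbitrarily with $n$.

\subsection{Relationship to earlier proofs}
We keep the outline of \cite{cmk}: a union bound for achievability, and the first two moments of a count of transpositions for the converse.
Our Lemma~\ref{lemma:cycle} is the single-cycle case of \cite[Lemma~7]{cmk}, proved by the same calculation without generating functions.
Restricting attention to single cycles is a standard step for planted matchings, used for example in \cite{knw}.

The difficult step is to bound from below the probability that a transposition looks at least as good as the truth.
In \cite{cmk}, this is done by factoring a moment generating function over the components, locating its minimum by symmetry and convexity, and invoking Cram\'er's theorem.
Dai, Cullina, and Kiyavash \cite{dck} follow the same route for Gaussian entries.
For a closely related reordering problem, Weinberger and Shomorony \cite{ws} use the Shannon--Gallager--Berlekamp bound.
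In recent work on multi-view matching, Wang and Hu \cite{wh} treat every Gaussian law by exponential tilting in canonical coordinates, and they also give necessary conditions for non-Gaussian laws.

Our contribution is Lemma~\ref{lemma:swap}, which carries out this step by sorting the alphabet into $\mathcal{O}(\log n)$ classes and applying the Cauchy--Schwarz inequality.
It needs no limit theorem and no estimate of the fluctuations of a log-likelihood ratio.
The principle behind it, that two i.i.d.\ samples are often close to each other, is classical; see \cite{ay} for refined forms.
Related comparisons between the Bhattacharyya coefficient and the area under an ROC curve appear in \cite{shapiro}.
We also bound the success probability of an arbitrary estimator directly, so that ties between matchings need no separate treatment.

\section{Results}
\begin{definition}[\cite{cmk}]
Let $z$ be the $\mcX_a\times\mcX_b$ matrix with entries $z_{x,y}=\sqrt{p(x,y)}$, and let $A=zz^T$.
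The order-$2$ cycle mutual information of $p$ is $I^{\circ}_2(p)=-\log\tr(A^2)$.
\end{definition}

Throughout, we put
\[
  \beta=\sqrt{\tr(A^2)},\qquad
  \lambda=n\beta=\exp\left(\log n-\tfrac12 I^{\circ}_2(p)\right).
\]
In each theorem, the asymptotic statement follows from the displayed bound by substituting this expression for $\lambda$.

\begin{theorem}
\label{thm:ach}
For every $p$ with $\lambda<1$, the maximum a posteriori (MAP) estimator satisfies
\[
  \Pr[\hat M\neq M]\leq\frac{\lambda^2}{1-\lambda}.
\]
In particular, it succeeds with probability $1-o(1)$ whenever $I^{\circ}_2(p)\geq 2\log n+\omega(1)$.
\end{theorem}

\begin{theorem}
\label{thm:converse}
For every $p$ and every estimator,
\[
  \Pr[\hat M=M]\leq\frac{48\lceil 2\log_2 n\rceil}{\sqrt{\lambda}}.
\]
In particular, every estimator succeeds with probability $o(1)$ whenever $I^{\circ}_2(p)\leq 2\log n-4\log\log n-\omega(1)$.
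\end{theorem}

Theorem~\ref{thm:ach} is \cite[Theorem~1]{cmk}.
Theorem~\ref{thm:converse} contains \cite[Theorem~2]{cmk}, which is the case where $p=q^{\otimes\ell}$ for a fixed distribution $q$ and $I^{\circ}_2(p)\leq(2-\Omega(1))\log n$.

\section{MAP estimation}
Because $M$ is uniform, the posterior probability of a matching $m$ is proportional to $r(F_a,F_b;m)$.
The MAP estimator returns any maximizer.

Let $X_i=F_a(i)$ and $Y_i=F_b(M(i))$ be the two entries of user $i$.
The pairs $(X_i,Y_i)$ are i.i.d.\ with distribution $p$, and $r(F_a,F_b;M\circ\pi)=r(X,Y;\pi)$ for each permutation $\pi$.
Thus
\[
  \event_\pi=\{r(X,Y;\pi)\geq r(X,Y;\id)\}
\]
is the event that $M\circ\pi$ has at least the posterior probability of $M$.
Each $p(X_i,Y_i)$ is almost surely positive, so we can write this condition as
\begin{equation}
  \prod_{i:\,\pi(i)\neq i}\frac{p(X_i,Y_{\pi(i)})}{p(X_i,Y_i)}\geq 1.
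  \label{ratio}
\end{equation}
In particular, $\event_\pi$ involves only the users that $\pi$ moves.

\section{Cycles}
One upper bound serves both theorems.

\begin{lemma}
\label{lemma:cycle}
If $\sigma=\rho^{-1}\circ\pi$ is a $k$-cycle, then $\Pr[\event_\pi\cap\event_\rho]\leq\beta^k$.
In particular, taking $\rho=\id$, every $k$-cycle $\pi$ has $\Pr[\event_\pi]\leq\beta^k$.
\end{lemma}
\begin{IEEEproof}
An outcome $(X,Y)=(x,y)$ in $\event_\pi\cap\event_\rho$ has probability $r(x,y;\id)\leq\sqrt{r(x,y;\pi)\,r(x,y;\rho)}$.
Since $\rho(\sigma(i))=\pi(i)$, summing over all outcomes gives
\begin{align*}
  \Pr[\event_\pi\cap\event_\rho]
  &\leq\sum_{x\in\mcX_a^n}\sum_{y\in\mcX_b^n}\prod_{i\in[n]} z_{x_i,y_{\pi(i)}}\,z_{x_{\sigma(i)},y_{\pi(i)}}\\
  &=\sum_{x\in\mcX_a^n}\prod_{i\in[n]}A_{x_i,x_{\sigma(i)}}
  =(\tr A)^{n-k}\tr(A^k).
\end{align*}
Here $\tr A=1$, because $p$ sums to one.
The eigenvalues of $A=zz^T$ are nonnegative and their squares sum to $\beta^2$.
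Each is therefore at most $\beta$, and $\tr(A^k)\leq\beta^{k-2}\tr(A^2)=\beta^k$.
\end{IEEEproof}

\section{Achievability}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
If the MAP estimator fails, then $\event_\pi$ occurs for some $\pi\neq\id$.
The product in \eqref{ratio} splits into one factor for each cycle of $\pi$, and one of these factors must be at least $1$.
Hence $\event_\sigma$ occurs for some $k$-cycle $\sigma$ with $k\geq2$.
By Lemma~\ref{lemma:cycle}, this has probability at most $\sum_{k\geq 2}n^k\beta^k=\lambda^2/(1-\lambda)$.
\end{IEEEproof}

\section{Converse}
Let $\epsilon=\Pr[\event_\tau]$, which is the same for all transpositions $\tau$.
Lemma~\ref{lemma:cycle} gives $\epsilon\leq\beta^2$.
We show that this is nearly tight for every $p$.

\begin{lemma}
\label{lemma:swap}
For every integer $L\geq 1$,
\[
  \epsilon\geq\frac{\beta^2}{4L}-2^{-L}.
\]
\end{lemma}
\begin{IEEEproof}
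For $(x,x',y,y')\in\mcX_a^2\times\mcX_b^2$, write
\[
  u=z_{x,y}\,z_{x',y'},\qquad v=z_{x,y'}\,z_{x',y}.
\]
By \eqref{ratio}, $\epsilon$ is the sum of $u^2$ over the tuples with $u\leq v$.
Exchanging $y$ and $y'$ exchanges $u$ and $v$, so summing over all tuples gives
\begin{equation}
  \sum\min(u,v)^2\leq 2\epsilon,\qquad \sum u^2=\sum v^2=1.
  \label{sums}
\end{equation}

Fix $x$ and $x'$, and give each $y\in\mcX_b$ the weight $w_y=z_{x,y}\,z_{x',y}$.
If $w_y>0$, also give $y$ the color
\[
  \lfloor s_y\rfloor \bmod L,\qquad\text{where } s_y=\log_2\frac{z_{x,y}}{z_{x',y}}.
\]
For colored $y$ and $y'$, we have $uv=w_yw_{y'}$ and $u/v=2^{s_y-s_{y'}}$.
Write $y\sim y'$ if they have the same color, and let $W_c$ be the total weight of color $c$.
By the Cauchy--Schwarz inequality,
\begin{equation}
  \sum_{(y,y'):\,y\sim y'}uv=\sum_{c}W_c^2\geq\frac1L\Big(\sum_{c}W_c\Big)^2=\frac{(A_{x,x'})^2}{L}.
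  \label{pigeonhole}
\end{equation}

If $y\sim y'$, then $\lfloor s_y\rfloor$ and $\lfloor s_{y'}\rfloor$ are equal or differ by at least $L$.
So the ratio $\max(u,v)/\min(u,v)$ is either less than $2$ or greater than $2^{L-1}$.
In both cases,
\[
  uv\leq 2\min(u,v)^2+2^{1-L}(u^2+v^2).
\]
Insert this into \eqref{pigeonhole} and sum over $x$ and $x'$.
Since $\sum_{x,x'}(A_{x,x'})^2=\beta^2$, we obtain from \eqref{sums} that $\beta^2/L\leq 4\epsilon+4\cdot2^{-L}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
We may assume that $\lambda\geq1$, since the bound is trivial otherwise.
Let $N=\sum_\tau\one(\event_\tau)$, where the sum is over all transpositions, and take $L=\lceil2\log_2 n\rceil$.
Lemma~\ref{lemma:swap} and $n^2/4\leq\binom n2\leq n^2/2$ give
\begin{equation}
  \E[N]=\binom n2\epsilon\geq\frac{\lambda^2}{16L}-\frac12.
  \label{mean}
\end{equation}
Disjoint transpositions give independent events.
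Among the other ordered pairs of transpositions, at most $n^2$ are equal, and at most $n^3$ share exactly one point and so compose to a $3$-cycle.
Bounding each of these covariances by the probability of the intersection, we get from Lemma~\ref{lemma:cycle} that
\begin{equation}
  \Var(N)\leq n^2\beta^2+n^3\beta^3\leq 2\lambda^3.
  \label{variance}
\end{equation}

Let $\correct=\{\hat M=M\}$.
Condition on $F$ and $\hat M$, and let $\gamma$ be the posterior probability of the matching $\hat M$.
Then $\correct$ has conditional probability $\gamma$.
When $\correct$ occurs, there are $N$ distinct matchings $M\circ\tau$ that each have posterior probability at least $\gamma$, so $N\gamma\leq1$.
Hence $\E[N\one(\correct)]\leq1$, and
\[
  \Pr[\correct]\,\E[N]
  \leq\E[N\one(\correct)]+\E\big|N-\E[N]\big|
  \leq 1+\sqrt{\Var(N)}.
\]
With \eqref{mean} and \eqref{variance}, this yields
\[
  \Pr[\correct]\,\frac{\lambda^2}{16L}\leq\frac32+\sqrt{2\lambda^3}\leq3\lambda^{3/2},
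\]
so $\Pr[\correct]\leq 48L/\sqrt\lambda$.
\end{IEEEproof}

\end{document}
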